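\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\Ai}{\operatorname{Ai}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Endpoint and maximal Bochner-Riesz estimates]{Endpoint and maximal estimates for Bochner-Riesz means of Laguerre expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Bochner-Riesz means of order $\delta\ge0$ for Laguerre expansions of type $\a>-1$ on $L^p(\R^+,x^{2\b+1}dx)$, $\b>-1$. For the means, and for the associated maximal operator, we find necessary and sufficient conditions for strong type, weak type and restricted weak type. All critical orders are included. The case $\delta=0$ is a Carleson-Hunt theorem: the maximal partial sum operator is bounded on $L^p$ exactly when $4/3<p<4$ for Hermite series, and exactly when $3/2\le p<4$ for standard Laguerre series with $\a\ge-1/2$.
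\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Bochner-Riesz summability of Laguerre expansions, at the critical index and in the maximal sense. We begin with the notation. For $\a>-1$ let $L_k^\a$ be the Laguerre polynomials, and let
$$
h_k^\a(x)=\Big(\frac{2\,k!}{\Gamma(k+\a+1)}\Big)^{1/2}x^{\a+1/2}e^{-x^2/2}L_k^\a(x^2)
$$
be the Laguerre functions of Hermite type. For $\b>-1$ the functions $\psi_k=x^{-\b-1/2}h_k^\a$ form an orthonormal basis of $L^2(\R^+,d\mu_\b)$, where $d\mu_\b=x^{2\b+1}dx$. They are eigenfunctions of
$$
\Delta_{\a,\b}=-\frac{d^2}{dx^2}-\frac{2\b+1}{x}\frac d{dx}+\frac{\a^2-\b^2}{x^2}+x^2
$$
with eigenvalues $\lambda_k=4k+2\a+2$. The choices $\b=-1/2$, $\b=0$ and $\b=\a$ give the expansions of Hermite type, the standard expansions and the expansions of convolution type. For $\delta\ge0$ we put
$$
S_R^\delta f=\sum_{\lambda_k\le R}\Big(1-\frac{\lambda_k}R\Big)^\delta\langle f,\psi_k\rangle_\b\,\psi_k,\qquad S_*^\delta f=\sup_{R>0}|S_R^\delta f|,
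$$
so that $S_R^0$ is a partial sum. Throughout,
$$
d=2\b+2,\qquad \theta=\frac1p-\frac12 .
$$

Mean convergence of the partial sums was established by Askey and Wainger \cite{AW} and Muckenhoupt \cite{Mu}. Means of positive order were studied by Markett \cite{Ma} and Thangavelu \cite{Th}, among others. Recently Sharma, Sikora and Thangavelu \cite{SST} proved, for $\a\ge\b\ge-1/2$ and $1<p<\infty$, that the operators $S_R^\delta$ are uniformly bounded on $L^p(d\mu_\b)$ if
$$
\delta>\delta(p)=\max\Big\{0,\ \frac23|\theta|-\frac16,\ d|\theta|-\frac12\Big\},
$$
and that $\delta\ge\delta(p)$ is necessary.

The most complete earlier results that we know are those of Muckenhoupt and Webb \cite{MW1}; see also \cite{MW2,CV} for Hermite and generalised Hermite series. They characterised the power weighted $L^p$ inequalities for Ces\`aro means of every positive order, for all $\a>-1$ and $p\ge1$. For the supremum of the means they gave necessary conditions and sufficient conditions, which agree for a single power weight when $\delta>1/6$. Their work leaves a gap for the maximal operator when $0<\delta\le1/6$, and it does not cover the maximal partial sums.

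We settle these questions on the spaces $L^p(d\mu_\b)$, together with the behaviour of the means at $\delta=\delta(p)$. Four conditions occur:
\begin{align}
d|\theta|&\le\a+1,\tag{O}\\
\delta&\ge d|\theta|-\tfrac12,\tag{B}\\
\delta&\ge\tfrac23|\theta|-\tfrac16,\tag{A}\\
\delta&\ge d\theta-\tfrac13.\tag{M}
\end{align}
The first three come from the origin, the Bessel region and the Airy region. Condition (M) is automatic for $p\ge2$. Strong, weak and restricted weak type $p$ mean boundedness $L^p\to L^p$, $L^p\to L^{p,\infty}$ and $L^{p,1}\to L^{p,\infty}$ with respect to $\mu_\b$. For the means, the bound is required to be uniform in $R$.

\begin{theorem}\label{T1}
Let $\a,\b>-1$, $\delta\ge0$ and $1<p<\infty$.
\begin{enumerate}
\item[(i)] The means $S_R^\delta$ are of restricted weak type $p$ if and only if {\rm(O)}, {\rm(B)} and {\rm(A)} hold.
\item[(ii)] They are of strong type $p$ if and only if {\rm(O)} and {\rm(B)} hold strictly, and {\rm(A)} holds, strictly in case $\delta=0$.
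\item[(iii)] They are of weak type $p$ if and only if the conditions in {\rm(ii)} hold, with two relaxations: equality is allowed in {\rm(O)} when $p>2$, and in {\rm(B)} when $p<2$ and $\delta>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Let $\a,\b>-1$, $\delta\ge0$ and $1<p<\infty$. The maximal operator $S_*^\delta$ is of strong, weak or restricted weak type $p$ if and only if the means are of the same type and {\rm(M)} holds.
\end{theorem}

\begin{theorem}\label{T3}
Let $\a,\b>-1$ and $\delta\ge0$. Each of the following bounds holds if and only if $\a\ge\b$, $\delta\ge1/6$ and the stated inequality is satisfied.
\begin{enumerate}
\item[(i)] The means on $L^1$, the means on $L^\infty$, or $S_*^\delta$ on $L^\infty$: $\delta>\b+1/2$.
\item[(ii)] Weak type $1$ for the means: $\delta\ge\b+1/2$.
\item[(iii)] Weak type $1$ for $S_*^\delta$: $\delta\ge\b+2/3$.
\end{enumerate}
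The operator $S_*^\delta$ is never bounded on $L^1$.
\end{theorem}

In the setting of \cite{SST} condition (O) holds strictly. So the necessary condition $\delta\ge\delta(p)$ found there is exactly the condition for restricted weak type, and for $p\ge2$ their sufficient condition already controls $S_*^\delta$. Taking $\delta=0$ and $(\a,\b)=(\pm1/2,-1/2)$, or $\b=0$, we obtain the following.

\begin{coro}
The maximal partial sum operator of Hermite series is bounded on $L^p(\R)$ if and only if $4/3<p<4$. That of standard Laguerre series of type $\a\ge-1/2$ is bounded on $L^p(\R^+,dx)$ if and only if $3/2\le p<4$.
\end{coro}

Some parts of the theorems are known, and are included because the same proof gives them. Theorem \ref{T1}(ii) is due to \cite{AW,Mu} for $\delta=0$ and, in Ces\`aro form, to \cite{MW1} for $\delta>0$. The strong type part of Theorem \ref{T2} for $\delta>1/6$ also belongs, in Ces\`aro form, to \cite{MW1}, and Theorem \ref{T3} overlaps with \cite{MW1,CV}. For $\a=\b=n/2-1$, $n\ge2$, and $p\le2n/(n+2)$, the weak type bound at the critical index follows from \cite{CLWY}. Weighted $L^2$ maximal estimates for $\delta>0$ and $\a=\b$ are in \cite{We}. To our knowledge the sharp maximal estimates for $0\le\delta\le1/6$ are new, as is the full classification of the weak and restricted weak type endpoints. The models for them are the results on radial Fourier integrals in \cite{KT,Ch,CM} and \cite{Ka,Pr}. We do not treat the two-weight problem of \cite{MW1}.

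The proof has three ingredients. A five-term identity for products of Laguerre functions yields localised kernel bounds. Two $L^2$ estimates, which use orthogonality, control the supremum over those $R$ whose turning point $\sqrt R$ is near the point of evaluation. Finally, for $\delta=0$, we apply the Carleson theorem of Becker, van Doorn, Jamneshan, Srivastava and Thiele \cite{BDJST} to the phases $\int\sqrt{R-y^2}\,dy$.

\section{Preliminaries}

Constants may depend on $\a,\b,\delta,p$. We write $\M$ for the Hardy-Littlewood maximal operator with respect to $dx$, and $\M_qg=(\M|g|^q)^{1/q}$. Put $h_k=h_k^\a$, $\hat g_k=\int_0^\infty gh_k\,dx$ and
$$
K_R^\delta(x,y)=\sum_{\lambda_k\le R}(1-\lambda_k/R)^\delta h_k(x)h_k(y).
$$
Then
\begin{equation}\label{conj}
S_R^\delta f(x)=\int_0^\infty (y/x)^{(d-1)/2}K_R^\delta(x,y)f(y)\,dy .
\end{equation}

\subsection{Laguerre functions}
We use the following classical facts. By \cite{AW} and \cite[(2.5)]{Mu},
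\begin{equation}\label{env}
|h_k(x)|\lesssim\min(1,\sqrt{\lambda_k}\,x)^{\a+1/2}\big(\lambda_k^{1/3}+|\lambda_k-x^2|\big)^{-1/4}\exp\big(-c(x^2-\lambda_k)_+^{3/2}/x\big).
\end{equation}
By \cite[Theorems 8.1.3 and 8.22.8]{Sz}, as $\rho=\sqrt{\lambda_k}\to\infty$,
\begin{align}
\rho^{1/2}h_k(s/\rho)&\to\sqrt{2s}\,J_\a(s),&&s>0,\label{bes}\\
(-1)^k\rho^{1/6}h_k\big(\rho+(2\rho)^{-1/3}s\big)&\to c_0\Ai(s),&&s\in\R,\label{airy}
\end{align}
locally uniformly, with $c_0\neq0$. The contiguous relations for $L_k^\a$ read
\begin{equation}\label{rec}
xh_k^\a=\sqrt{k+\a+1}\,h_k^{\a+1}-\sqrt k\,h_{k-1}^{\a+1},\qquad
xh_k^{\a+1}=\sqrt{k+\a+1}\,h_k^\a-\sqrt{k+1}\,h_{k+1}^\a .
\end{equation}
For $R=\lambda_k$ the function $h=h_k$ satisfies
\begin{equation}\label{ode}
h''=-\big(R-x^2-(\a^2-\tfrac14)x^{-2}\big)h .
\end{equation}
Inserting $(k+1)L_{k+1}^\a(t)=t(L_k^\a)'(t)+(k+\a+1-t)L_k^\a(t)$ in the Christoffel-Darboux formula gives
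\begin{equation}\label{CD}
K_R^0(x,y)=\frac{h(x)\,yh'(y)-xh'(x)\,h(y)}{2(x^2-y^2)}+\frac12h(x)h(y).
\end{equation}

\subsection{Kernel estimates}
Let $R$ be large and $\rho=\sqrt R$. We use the following functions of $x$, all of which depend on $R$:
$$
\ell=|x-\rho|+\rho^{-1/3},\qquad \xi=(\rho\ell)^{1/2},\qquad \sigma=(\ell/\rho)^{1/2},\qquad \omega=\min(1,\rho x)^{\a+1/2}.
$$
For $x\le16\rho$ we have $\xi^2\sim|R-x^2|+R^{1/3}$ and $R^{-1/3}\le\sigma\lesssim1$. Also $\sigma\xi=\ell$ and $\xi^2\sigma=\xi\ell\ge1$. For $1\le T\le2R$ put
$$
\xi_T=(\xi^2+T)^{1/2},\qquad r_T=\xi_T/T+\rho/T^2 .
$$

\begin{lemma}\label{diag}
We have $K_R^0(x,x)\lesssim\rho\,\omega(x)^2$ for all $x$. Moreover $K_R^0(x,x)\lesssim1/\ell(x)$ for $\rho-2\rho^{-1/3}\le x\le16\rho$, and $K_R^0(x,x)\lesssim e^{-cx^2}$ for $x\ge2\rho$. For fixed $C_0$ and $x\le16\rho$,
\begin{equation}\label{window}
\sum_{|\lambda_k-R|\le C_0T}h_k(x)^2\lesssim T\omega(x)^2/\xi_T(x).
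\end{equation}
\end{lemma}

\begin{proof}
We sum \eqref{env}. The terms with $\lambda_kx^2\le1$ contribute $O(x^{2\a+1}\min(R,x^{-2})^{\a+1})$. The others occur only if $\rho x\ge1$, and contribute $O(\rho)$. This gives the first bound. In the second range the sum is $O(\rho^{1/3}\exp(-c(\rho^{1/3}\ell)^{3/2}))=O(1/\ell)$. The third bound is immediate.

If $C_0T>R/2$, then \eqref{window} follows from the first bound. Otherwise $\lambda_k\sim R$. If $\xi^2\gg T$, each term is $O(\omega^2/\xi)$. If $\xi^2\lesssim T$, the sum is $O(\omega^2\sum_{1\le j\lesssim T}j^{-1/2})=O(\omega^2T^{1/2})$.
\end{proof}

A smooth dyadic partition of unity in $R-\lambda$ gives
\begin{equation}\label{dec}
K_R^\delta=\sum_T(T/R)^\delta K_{R,T},\qquad K_{R,T}(x,y)=\sum_km_{R,T}(\lambda_k)h_k(x)h_k(y).
\end{equation}
Here $T$ runs over the powers of two in $[1,2R]$. The function $m_{R,T}$ is uniformly bounded and supported in $[R-2T,R]$, and $|m_{R,T}^{(l)}|\le C_lT^{-l}$ when $T\ge2$.

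\begin{lemma}\label{ker}
For $0<x,y\le16\rho$ and every $N$,
$$
|K_{R,T}(x,y)|\le C_N\frac{T\omega(x)\omega(y)}{(\xi_T(x)\xi_T(y))^{1/2}}\Big(1+\frac{|x-y|}{r_T(x)}\Big)^{-N}.
$$
\end{lemma}

\begin{proof}
We use the generalised Hermite functions $H_{2k}=(-1)^kh_k^\a$ and $H_{2k+1}=(-1)^kh_k^{\a+1}$. Set $H_n(-x)=(-1)^nH_n(x)$, and $H_n=0$ for $n<0$. Put $\Lambda_n=2n+2\a+2$, $c_{2k}=k$ and $c_{2k+1}=k+\a+1$. Then \eqref{rec} says that
$$
xH_n=\sqrt{c_{n+1}}\,H_{n+1}+\sqrt{c_n}\,H_{n-1}.
$$
Let $\Pi_n=H_n(x)H_n(y)$ and $Q_n=\sqrt{c_nc_{n+1}}\,\big(H_{n+1}(x)H_{n-1}(y)+H_{n-1}(x)H_{n+1}(y)\big)$. The recurrence gives
$$
xy\Pi_n=c_{n+1}\Pi_{n+1}+c_n\Pi_{n-1}+Q_n,\qquad (x^2+y^2)\Pi_n=2(c_n+c_{n+1})\Pi_n+Q_{n+1}+Q_{n-1}.
$$
Eliminating the $Q_n$ we find, for all $n\in\mathbb Z$,
$$
(x^2+y^2)\Pi_n-xy(\Pi_{n+1}+\Pi_{n-1})=(c_n+c_{n+1})\Pi_n-c_{n+2}\Pi_{n+2}-c_{n-1}\Pi_{n-2}.
$$
For a finitely supported sequence $m$ write $K[m]=\sum m_n\Pi_n$ and $Dm_n=m_{n+1}-2m_n+m_{n-1}$. We have $c_n+c_{n+1}=\Lambda_n/2$ and $m_{n+2}-2m_n+m_{n-2}=4Dm_n+D^2m_n$. Summation by parts therefore gives
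\begin{equation}\label{five}
(x-y)^2K[m]=K\Big[(xy-\Lambda_n)Dm_n-\frac{\Lambda_n}4D^2m_n-\frac{1+(-1)^n(2\a+1)}4(m_{n+2}-m_{n-2})\Big].
\end{equation}

Call $m$ admissible if it is supported where $|\Lambda_n-R|\lesssim T$ and its differences of order $l$ are $O_l(T^{-l})$. If $m$ is admissible, so are $T^2Dm$, $T(\Lambda_n-R)Dm$, $R^{-1}T^4\Lambda_nD^2m$ and $T(m_{n+2}-m_{n-2})$. The factor $(-1)^n$ amounts to changing the sign of $y$. Thus \eqref{five} shows that
$$
|K[m](x,\pm y)|\lesssim\frac{|R\mp xy|+T+R/T^2}{T^2(x\mp y)^2}\max_{m',\pm}|K[m'](x,\pm y)|,
$$
where $m'$ runs over finitely many admissible sequences. Put
$$
B=|R-x^2|+|R-y^2|+T+R/T^2,\qquad E=T^2(x-y)^2/B .
$$
For both signs the fraction above is $O(1/E)$. For the upper sign this holds because $(x-y)^2\le B$ and $|R-xy|\le B$. For the lower sign the numerator is $O(R)$. If $x,y\le\rho/2$ then $B\gtrsim R$, and otherwise $(x+y)^2\gtrsim R$ and $E\le T^2$.

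Iterate this $N$ times, and finish with the Cauchy-Schwarz inequality and \eqref{window} for $\a$ and $\a+1$. We get
$$
|K[m](x,\pm y)|\lesssim T\omega(x)\omega(y)(\xi_T(x)\xi_T(y))^{-1/2}(1+E)^{-N}.
$$
With $r=r_T(x)$ we have $B\lesssim T^2r^2+\rho|x-y|\le T^2(r^2+r|x-y|)$, so $1+E\gtrsim1+|x-y|/r$. Finally, $2K_{R,T}(x,y)=K[m](x,y)+K[m](x,-y)$ for the admissible sequence $m_n=m_{R,T}(\Lambda_n)$.
\end{proof}

\begin{coro}\label{off}
Let $\eta=\sigma^{-1/2}$ on $[\rho/2,2\rho]$ and $\eta=1$ elsewhere. For $y\le x/4$,
$$
|K_R^\delta(x,y)|\lesssim\rho\,\omega(x)\omega(y)(1+\rho x)^{-1-\delta}\eta(x).
$$
\end{coro}

\begin{proof}
For $x\ge2\rho$ use Lemma \ref{diag} and the Cauchy-Schwarz inequality. Otherwise $\xi_T(y)\sim\rho$ and $r_T(y)\sim\rho/T$. Lemma \ref{ker}, with $x$ and $y$ interchanged, gives
\begin{equation}\label{offT}
|K_{R,T}(x,y)|\lesssim T\rho^{-1}\sigma(x)^{-1/2}\omega(x)\omega(y)(1+Tx/\rho)^{-N}.
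\end{equation}
Now sum as in \eqref{dec}.
\end{proof}

We shall also need Bourgain's interpolation lemma \cite{Bo}; see \cite[Section 6.2]{CSWW}.

\begin{lemma}\label{bour}
Let $U_j$ be sublinear operators with $\|U_j\|_{p_i\to p_i}\le A_i2^{j\gamma_i}$ for $i=0,1$, where $1<p_0,p_1<\infty$, $p_0\ne p_1$ and $\gamma_0>0>\gamma_1$. Define $t$ and $p$ by $(1-t)\gamma_0+t\gamma_1=0$ and $1/p=(1-t)/p_0+t/p_1$. Then $\sum_j|U_j|$ maps $L^{p,1}$ to $L^{p,\infty}$ with norm $O(A_0^{1-t}A_1^t)$.
\end{lemma}

\section{Necessary conditions for Bochner-Riesz summability}

\begin{theorem}\label{nec}
The conditions in Theorems \ref{T1}, \ref{T2} and \ref{T3} are necessary, and $S_*^\delta$ is unbounded on $L^1$.
\end{theorem}

\begin{proof}
Let $P_kf=\langle f,\psi_k\rangle_\b\psi_k$. We assume $1<p<\infty$ unless otherwise stated.

\emph{Step 1: the origin.} For $\lambda_0<R<\lambda_1$ the operator $S_R^\delta$ is a nonzero multiple of $P_0$, and $\psi_0=cx^{\a-\b}e^{-x^2/2}$. Restricted weak type requires $\psi_0\in L^{p,\infty}\cap L^{p',\infty}$, which is (O). Weak type requires $\psi_0\in L^{p'}$, so (O) is strict if $p<2$. Strong type requires $\psi_0\in L^p\cap L^{p'}$, so (O) is strict.

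\emph{Step 2: conditions {\rm(B)} and {\rm(A)}.} We argue as in \cite[Theorem 3.1]{SST}. Let $G$ be a fixed bump function translated to $\lambda_k$, and let $G^{(\delta+1)}$ be its Weyl derivative. Then $G^{(\delta+1)}(R)$ vanishes for $R>\lambda_k+1$ and is $O((1+|R-\lambda_k|)^{-\delta-2})$. Moreover $P_k=c\int G^{(\delta+1)}(R)R^\delta S_R^\delta\,dR$. Hence
\begin{equation}\label{proj}
|P_kf|\lesssim\lambda_k^\delta\,S_*^\delta f,\qquad \|P_k\|\lesssim\lambda_k^\delta\sup_R\|S_R^\delta\|,
\end{equation}
the latter in each of the three operator norms.

Let $\rho=\sqrt{\lambda_k}$ be large. By \eqref{env}, at least half of the $L^2$ mass of $h_k$ lies in $[\epsilon\rho,(1-\epsilon)\rho]$ for a small fixed $\epsilon$, and $|h_k|\lesssim\rho^{-1/2}$ there. So $|h_k|\gtrsim\rho^{-1/2}$ on a subset of this interval of length $\gtrsim\rho$. Together with \eqref{bes} and \eqref{airy} this gives
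\begin{equation}\label{low}
\|\psi_k\|_{q,\infty}\gtrsim\rho^{d(\frac1q-\frac12)}+\rho^{\frac d2-1-\frac dq}+\rho^{d(\frac1q-\frac12)+\frac13-\frac4{3q}} .
\end{equation}
The restricted weak type norm of $P_k$ is comparable to $\|\psi_k\|_{p,\infty}\|\psi_k\|_{p',\infty}$. Use the first term of \eqref{low} for $\min(p,p')$, and the second or third for $\max(p,p')$. Then \eqref{proj} gives (B) and (A).

\emph{Step 3: condition {\rm(M)}.} Let $\rho$ be large, $c$ small, and $f$ the characteristic function of $[c/2\rho,c/\rho]$. By \eqref{bes}, $\langle f,\psi_k\rangle_\b\sim\rho^{-d/2-1}$ whenever $\rho^2\le\lambda_k\le4\rho^2$. Every $x\in[1.1\rho,1.9\rho]$ is within $O(1/\rho)$ of some such $\sqrt{\lambda_k}$, and then $|\psi_k(x)|\sim\rho^{1/3-d/2}$ by \eqref{airy}. By \eqref{proj}, $S_*^\delta f(x)\gtrsim\rho^{-2\delta-d-2/3}$ on this interval. Restricted weak type forces $\rho^{-2\delta-d-2/3+d/p}\lesssim\rho^{-d/p}$, which is (M).

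\emph{Step 4: equality in {\rm(B)}.} Let $1\le p<2$ and $\delta=d\theta-1/2$. We show that the means are not uniformly bounded from $L^{p,1}$ to $L^p$. By duality this also excludes weak type $p'$. By \eqref{bes} and \eqref{env}, as $R=\rho^2\to\infty$,
$$
\rho^{-1}K_R^\delta(s/\rho,t/\rho)\to\sqrt{st}\int_0^1(1-u^2)^\delta J_\a(su)J_\a(tu)\,u\,du .
$$
By Lemma \ref{diag} the left side is $O((\min(1,s)\min(1,t))^{\a+1/2})$. Take an even $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$, and put
$$
f(t)=t^{-\b}\int_0^\infty\chi(u)J_\a(tu)u^{\a+1}du .
$$
This is $t^{\a-\b}$ times a Schwartz function, so $f\in L^{p,1}$. Dominated convergence, Hankel inversion and Sonine's integral give
$$
\big(S_R^\delta[f(\rho\,\cdot)]\big)(s/\rho)\to s^{-\b}\int_0^1(1-u^2)^\delta J_\a(su)u^{\a+1}du=c\,s^{-\b-\delta-1}J_{\a+\delta+1}(s).
$$
Since $\b+\delta+3/2=d/p$, the limit is not in $L^p(d\mu_\b)$. Fatou's lemma proves the claim.

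\emph{Step 5: the remaining equalities for $\delta=0$.} For $p<2$ the weak type norm of $P_k$ is $\gtrsim\rho^{d\theta}\|\psi_k\|_{p'}$, by \eqref{low}. If $d\theta=1/2$, this tends to infinity by \eqref{bes} and Fatou's lemma, because $s^{-\b}J_\a(s)\notin L^{p'}(d\mu_\b)$. If $p=4/3$, it tends to infinity by \eqref{airy}, because $\Ai\notin L^4(\R)$. In both cases \eqref{proj} excludes weak type.

It remains to exclude weak type $4$ or, equivalently, uniform bounds $L^{4/3,1}\to L^{4/3}$. By \eqref{ode} the convergence in \eqref{airy} extends to first derivatives. Put $x=\rho+(2\rho)^{-1/3}s$ and $y=\rho+(2\rho)^{-1/3}t$. By \eqref{CD}, the rescaled kernels $(2\rho)^{-1/3}K_{\lambda_k}^0(x,y)$ converge, locally uniformly for $s\ne t$, to a nonzero multiple of
$$
\frac{\Ai(s)\Ai'(t)-\Ai'(s)\Ai(t)}{s-t}.
$$
The integral of this kernel over $0<t<1$ equals $c\Ai'(s)/s+O(|s|^{-5/4})$ as $s\to-\infty$, with $c\ne0$. This function is not in $L^{4/3}(-\infty,-1)$, and Fatou's lemma applies again.

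\emph{Step 6: $p=1,\infty$.} The means are bounded on $L^2$. So is $S_*^\delta$, by Theorem \ref{suf} below, whose proof does not use this section. Hence weak type $1$ implies strong type $p$ for $1<p<2$. Letting $p\to1$ in (O), (B), (A), and in (M) for $S_*^\delta$, gives the conditions in Theorem \ref{T3}(ii) and (iii). Part (i) follows from (ii), Step 4 and duality.

Finally, $e^{-t\Delta_{\a,\b}}$ is an average of the operators $S_R^\delta$. By the Hille-Hardy formula \cite[(1.1.47)]{Th} its kernel is $\gtrsim t^{-1/2}$ when $x,y\in[1,2]$ and $|x-y|\le\sqrt t\le1$. So $f=\epsilon^{-1}1_{[1,1+\epsilon]}$ satisfies $\|S_*^\delta f\|_1\gtrsim\log(1/\epsilon)$.
\end{proof}

\section{The partial sums near the diagonal}

For $X\in2^{\mathbb Z}$ let $I_X=[X,2X)$ and $I_X^*=[X/4,8X)$. Given $R$ and $x$, put
$$
\ell_0=\min(x,\ell(x)),\qquad Z=\{y:|x-y|\le\ell_0/4\}.
$$
The aim of this section is the following estimate.

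\begin{proposition}\label{loc}
Let $1<p<\infty$. The operator
$$
g\mapsto\sup_R\Big|\int_ZK_R^0(x,y)g(y)\,dy\Big|,
$$
where $R$ runs over the large eigenvalues with $1/\rho\le X\le2\rho$, is bounded from $L^p(dx)$ to $L^p(I_X,dx)$ uniformly in $X$.
\end{proposition}

\subsection{A Carleson operator}
We quote \cite[Theorem 1.1]{BDJST} for the real line and the Hilbert kernel. The $L^2$ bound for nontangential maximal truncations, which is assumed there, is classical for this kernel.

\begin{theorem}[\cite{BDJST}]\label{carl}
Let $a$ be a sufficiently large integer and let $\Theta$ be a family of continuous real functions on $\R$ vanishing at $0$. Suppose that every bounded open interval $B$ carries a metric $d_B$ on $\Theta$ with the following properties.
\begin{enumerate}
\item The oscillation of $\vartheta-\tilde\vartheta$ on $B$ is at most $d_B(\vartheta,\tilde\vartheta)$.
\item If $B_1\subset B_2$ then $d_{B_1}\le d_{B_2}$. If also $|B_2|=2^a|B_1|$, then $2d_{B_1}\le d_{B_2}$.
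\item If $|B_2|=2|B_1|$ and $B_2$ contains the centre of $B_1$, then $d_{B_2}\le2^ad_{B_1}$.
\item Every $d_B$-ball is covered by $2^a$ balls of half the radius.
\item For every Lipschitz function $\varphi$ supported in $B$,
$$
\Big|\int_Be^{i(\vartheta-\tilde\vartheta)}\varphi\Big|\le2^a|B|\Big(\|\varphi\|_\infty+\frac{|B|}2\|\varphi'\|_\infty\Big)\big(1+d_B(\vartheta,\tilde\vartheta)\big)^{-1/a}.
$$
\end{enumerate}
Then the operator
$$
\mathcal Tg(x)=\sup_{\vartheta\in\Theta}\ \sup_{0<r_1<r_2}\Big|\int_{r_1<|x-y|<r_2}e^{i\vartheta(y)}\frac{g(y)}{x-y}\,dy\Big|
$$
is bounded on $L^q(\R)$ for $1<q<2$, with a constant depending only on $a$ and $q$.
\end{theorem}

The conclusion extends to all $1<p<\infty$ in the usual way. If $g$ vanishes on $3B$, comparison of the truncated kernels gives $|\mathcal Tg(x)-\mathcal Tg(x')|\lesssim\inf_B\M g$ for $x,x'\in B$. Hence the sharp maximal function of $\mathcal Tg$ is $O(\M_qg)$, and the Fefferman-Stein inequality gives the bound for $p>q$.

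\begin{lemma}\label{phase}
Let $v(u)=u^2$ on $[1/4,8]$, extended affinely to a $C^1$ function on $\R$, and let $\phi(s)=\operatorname{sgn}(s)|s|^{1/2}$. For $A>0$ the family
$$
\vartheta_\lambda(u)=A\int_0^u\phi(\lambda-v(t))\,dt,\qquad\lambda\in\R,
$$
satisfies the hypotheses of Theorem \ref{carl} with $a$ independent of $A$.
\end{lemma}

\begin{proof}
Put $d_B(\vartheta_\lambda,\vartheta_\nu)=\int_B|\vartheta_\lambda'-\vartheta_\nu'|$. Property (1) and monotonicity in $B$ are clear. Since $\vartheta_\lambda'$ increases with $\lambda$, the map $\lambda\mapsto\int_B\vartheta_\lambda'$ is an isometry onto $\R$. This gives (4).

Let $\gamma=\lambda-\nu>0$, $v(u_0)=\lambda$ and $w=\vartheta_\lambda'-\vartheta_\nu'$. As $v$ is bi-Lipschitz, $w(u)\sim A\gamma(\gamma+|u-u_0|)^{-1/2}$. So if $B$ has centre $u_B$ and radius $r$,
$$
d_B(\vartheta_\lambda,\vartheta_\nu)\sim A\gamma r\,(\gamma+|u_B-u_0|+r)^{-1/2}\sim r\inf_Bw .
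$$
This gives (3). In the situation of (2) it gives $d_{B_2}\gtrsim2^{a/2}d_{B_1}$, which suffices for large $a$.

Since $\phi'$ is even and decreasing in $|s|$, the function $w$ is monotone on each of two complementary half-lines. By van der Corput's lemma, the integral of $e^{i(\vartheta_\lambda-\vartheta_\nu)}$ over any subinterval of $B$ is $O(r/(1+d_B))$. An integration by parts gives (5).
\end{proof}

\subsection{Proof of Proposition \ref{loc}}
Terms in the kernel which are $O(1/\ell_0)$ on $Z$ contribute $O(\M g(x))$. On $Z$ we have $\ell(y)\sim\ell(x)$ and $\omega(y)\sim1$. If $x>\rho-\rho^{-1/3}$, the whole kernel is $O(1/\ell)$, by Lemma \ref{diag} and the Cauchy-Schwarz inequality.

Let $x\le\rho-\rho^{-1/3}$, $R=\lambda_k$, $h=h_k$ and $\xi=\xi(x)$. On $Z$ the function $Q(y)=R-y^2$ satisfies $Q\sim\xi^2$ and $|Q'|/Q\lesssim1/\ell$. Moreover $\xi\ell_0\gtrsim1$. By \eqref{env} and \eqref{ode}, $|h|\lesssim\xi^{-1/2}$ and $|h''|\lesssim\xi^{3/2}$ on $Z$, and hence $|h'|\lesssim\xi^{1/2}$. So $w=Q^{1/4}h-iQ^{-1/4}h'$ is bounded, and \eqref{ode} gives
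$$
w'=iQ^{1/2}w+\frac{Q'}{4Q}\bar w-i\frac{\a^2-1/4}{y^2}Q^{-1/4}h=iQ^{1/2}w+O(1/\ell_0).
$$
Let $\Phi'=Q^{1/2}$. Then $w(y)=w(x)e^{i(\Phi(y)-\Phi(x))}+O(|x-y|/\ell_0)$, and therefore
$$
h(x)h'(y)-h'(x)h(y)=|w(x)|^2\sin(\Phi(x)-\Phi(y))+O(|x-y|/\ell_0).
$$
In \eqref{CD} we may replace $x/(x+y)$ and $y/(x+y)$ by $1/2$ with an error $O(1/x)$. Also $h(x)h(y)=O(1/\xi)=O(1/\ell)$. Thus, on $Z$,
$$
K_R^0(x,y)=\frac{|w(x)|^2}4\,\frac{\sin(\Phi(x)-\Phi(y))}{x-y}+O(1/\ell_0).
$$
Under the dilation $y=Xu$ the phase $\Phi$ agrees on $Z$, up to a constant, with the function $\vartheta_\lambda$ of Lemma \ref{phase} for $A=X^2$ and $\lambda=R/X^2$. The main term is therefore dominated by $\mathcal T$ applied to the dilates of $g$ and $\bar g$. \qed

\section{Sufficient conditions}

\begin{theorem}\label{suf}
The conditions in Theorems \ref{T1}, \ref{T2} and \ref{T3} are sufficient.
\end{theorem}

We first make some reductions. The case $p=2$ follows by interpolation from nearby exponents, and the $L^1$ bound for the means follows by duality from $p=\infty$. So we fix $p\in[1,\infty]\setminus\{2\}$ and one of the three types, namely weak type if $p=1$ or $p=\infty$. We assume the corresponding conditions for the means, and write $\|f\|$ for the norm in $L^p$ or $L^{p,1}$, as appropriate. The case $\delta=0$, $|\theta|=1/4$ will be called \emph{exceptional}. Only restricted weak type is claimed there.

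For bounded $R$ we have $|S_R^\delta f|\le\sum_{k\le C}|P_kf|$. Since $\psi_k$ is $x^{\a-\b}$ times a Schwartz function, this sum has the required type by (O), as in Step 1 of Section 3. So $R$ will be large. When $\delta=0$ we let $R$ run over the eigenvalues.

For $x\in I_X$ we split $f=f_X^-+f_X^0+f_X^+$, restricting $f$ to $(0,X/4)$, $I_X^*$ and $[8X,\infty)$. The middle part is treated in Section \ref{s1}. The other two are treated in Section \ref{s2}, except for the supremum of $|S_R^\delta f_X^-(x)|$ over $\rho\sim x$. That term is the subject of Section \ref{s3}, and it is the only place where (M) is used.

\subsection{The harmonic oscillator part}\label{s1}

\begin{proposition}\label{mid}
Assume {\rm(A)}. On functions supported in $I_X^*$, the operator
$$
g\mapsto1_{I_X}\sup_R\Big|\int K_R^\delta(\cdot,y)g(y)\,dy\Big|
$$
is bounded on $L^p(dx)$ uniformly in $X$, except that for $p=1$ it is of weak type, and in the exceptional case it is of restricted weak type.
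\end{proposition}

\begin{proof}
If $X<1/\rho$ or $X>2\rho$, the kernel is $O(1/X)$ by Lemma \ref{diag}. So let $1/\rho\le X\le2\rho$. Then Lemma \ref{ker} applies, with $\omega\sim1$. The functions $\ell,\xi,\sigma,r_T$ are evaluated at $x$ unless another point is shown.

Call $y$ \emph{inner} if $\ell(y)<\ell/2$, and \emph{outer} otherwise. For inner points $\ell/2\le|x-y|\le2\ell$, and for outer points $|x-y|\le3\ell(y)$. Call $T$ \emph{large} if $T\sigma\ge1/2$, and \emph{small} otherwise. Inner points and small $T$ occur only when $\rho\sim X$. From the definitions,
\begin{equation}\label{rT}
r_T\sim\xi_T/T\lesssim\ell\,(T\sigma)^{-1/2}\quad(T\text{ large}),\qquad r_T\sim\ell\,(T\sigma)^{-2}\quad(T\text{ small}).
\end{equation}

\emph{Step 1: inner points.} Summing Lemma \ref{ker} with the help of \eqref{rT}, we see that they contribute at most a constant times
$$
(R\sigma)^{-\delta}\mathcal Ng(x),\qquad\text{where}\quad\mathcal Ng(x)=\frac1\ell\int_{\rm inner}\Big(\frac\ell{\ell(y)}\Big)^{1/4}|g(y)|\,dy .
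$$
By H\"older's inequality $\mathcal Ng\lesssim\M_qg$ for every $q>4/3$. This settles $p>4/3$. If $|g|\le1_E$, then $\mathcal Ng\lesssim(\M1_E)^{3/4}$, which settles $p=4/3$, $\delta=0$.

Now let $p\le4/3$ and $\delta>0$. Since $\ell(y)\ge\rho^{-1/3}$ and $\rho^{1/3}\ell=(R\sigma^3)^{2/3}$, the $L^{p'}(dy/\ell)$ norm of $(\ell/\ell(y))^{1/4}$ on the inner set is $O((R\sigma^3)^{2\theta/3-1/6})$, with a logarithm if $p=4/3$. By (A) this is $O((R\sigma^3)^\delta)$. The contribution is therefore at most a constant times
$$
\sigma^{2\delta}\Big(\frac1\ell\int_{|x-y|\le2\ell}|g|^p\,dy\Big)^{1/p},\qquad\ell\sim X\sigma^2 .
$$
For $\sigma$ in a fixed dyadic interval this is controlled by an average at a single scale, and has $L^p$ norm $O(\sigma^{2\delta}\|g\|_p)$. We sum over the dyadic intervals.

\emph{Step 2: outer points, $T$ large.} Here $\xi_T(y)\gtrsim\xi_T$, so
$$
|K_{R,T}(x,y)|\lesssim r_T^{-1}(1+|x-y|/r_T)^{-2}.
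$$
If $\delta>0$, the sum over $T$ contributes $O(\M g)$.

Let $\delta=0$. The radii $r_T$ decrease geometrically and are $O(\ell)$. So the sum of the kernels is $O(\min(|x-y|^{-1},\ell|x-y|^{-2}))$. Outside $Z$ this is $O(\ell_0|x-y|^{-2})$, which contributes $O(\M g)$. The set $Z$ consists of outer points, and on $Z$ the sum of the $K_{R,T}$ over small $T$ is $O(1/(\sigma\xi))=O(1/\ell)$. Hence on $Z$ the sum over large $T$ equals $K_R^0+O(1/\ell)$, and Proposition \ref{loc} applies.

\emph{Step 3: outer points, $T$ small.} For $j\ge1$ let $T$ be determined by $2^{-j-1}\le T\sigma<2^{-j}$, and put
$$
V_jg(x)=\sup_R\Big|\int_{\rm outer}K_{R,T}(x,y)g(y)\,dy\Big|,
$$
the supremum being over those $R$ for which $T\ge1$. Since $\sigma\ge R^{-1/3}$, only $2^j\lesssim X^{2/3}$ occurs, and $T/R\lesssim2^{-j}X^{-4/3}$.

For outer $y$ the kernel is at most a constant times
$$
T\rho^{-1/2}\ell^{-1/4}|x-y|^{-1/4}(1+|x-y|/r_T)^{-2},\qquad r_T\sim4^j\ell .
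$$
This is a decreasing function of $|x-y|$ with integral $O(T\sigma2^{3j/2})$. Therefore
\begin{equation}\label{V1}
V_jg\lesssim2^{j/2}\M g .
\end{equation}

To gain decay we use orthogonality. Let $\nu$ be the measure with mass $|\hat g_k|^2$ at $\sqrt{\lambda_k}$. Its total mass is $\|g\|_2^2$. As $T\le1/\sigma\le\rho\ell$, the condition $|\lambda_k-R|\le2T$ implies $|\sqrt{\lambda_k}-x|\le3\ell$. By the Cauchy-Schwarz inequality and \eqref{window},
$$
\Big|\int K_{R,T}(x,y)g(y)\,dy\Big|^2\lesssim\frac T\xi\,\nu([x-3\ell,x+3\ell])\lesssim T\sigma\,\M\nu(x)\le2^{-j}\M\nu(x).
$$
The inner points contribute $O(T\sigma\mathcal Ng)=O(2^{-j}\M_{3/2}g)$ to this integral. So $V_j$ is of weak type $2$ with norm $O(2^{-j/2})$. Marcinkiewicz interpolation with \eqref{V1} gives
$$
\|V_j\|_{p\to p}\lesssim2^{j(2|\theta|-1/2)},\qquad1<p\le\infty,\ p\ne2 .
$$
We have to bound
$$
\sum_{2^j\lesssim X^{2/3}}(2^{-j}X^{-4/3})^\delta\,2^{j(2|\theta|-1/2)}.
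$$
If $\delta>0$, then $2|\theta|-1/2\le3\delta$ by (A), and the sum is at most $X^{-4\delta/3}\sum_j2^{2j\delta}\lesssim1$. For $p=1$ the same computation with \eqref{V1} gives the pointwise bound $O(\M g)$. If $\delta=0$ and $|\theta|<1/4$, the series is geometric. In the exceptional case we apply Lemma \ref{bour}.
\end{proof}

\subsection{The Bessel-type part}\label{s2}
Put
$$
z=\a+1-d\theta,\qquad b=\delta+\tfrac12-d\theta,
$$
and let $z',b'$ be the same quantities with $-\theta$ in place of $\theta$. Conditions (O) and (B) say that these four numbers are nonnegative. For $0<t<s$ define
$$
W(s,t)=\begin{cases}(t/s)^zs^{2\a+2},&s\le1,\\ t^zs^{-b},&t\le1\le s,\\ (t/s)^bt^{-\delta},&t\ge1,\end{cases}
$$
and define $W'$ in the same way with $z',b'$. Let $F(y)=y^{d/p}|f(y)|$. Then $\|F\|_{L^p(dy/y)}=\|f\|_p$, and $\|F\|_{L^1(dy/y)}\lesssim\|f\|_{p,1}$ for $p<\infty$. By \eqref{conj} and Corollary \ref{off},
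\begin{equation}\label{split}
|S_R^\delta f_X^-(x)|\lesssim\eta(x)A_R^-f(x),\qquad|S_R^\delta f_X^+(x)|\lesssim A_R^+f(x)+E_Rf(x),
\end{equation}
where
\begin{gather*}
A_R^-f(x)=x^{-d/p}\int_0^{x/4}W(\rho x,\rho y)F(y)\frac{dy}y,\qquad
A_R^+f(x)=x^{-d/p}\int_{4x}^\infty W'(\rho y,\rho x)F(y)\frac{dy}y,\\
E_Rf(x)=1_{\{x\le\rho/2\}}\,x^{-d/p}\,W'(R,\rho x)\int_{\rho/2}^{2\rho}\sigma(y)^{-1/2}F(y)\frac{dy}y .
\end{gather*}

\begin{lemma}\label{hardy}
The suprema over $R$ of $A_R^-f$, $A_R^+f$ and $E_Rf$ are $O(x^{-d/p}\|f\|)$, and they are of the required type.
\end{lemma}

\begin{proof}
Since $x^{-d/p}\in L^{p,\infty}(d\mu_\b)$, the pointwise bound suffices unless strong type is required.

The functions $W$ and $W'$ are bounded. This treats $A_R^\pm$ for restricted weak type and for $p=1$. If $z,b>0$, then $W\le(t/s)^\epsilon$ for some $\epsilon>0$. H\"older's inequality then gives the pointwise bound for $A_R^-$, and Young's inequality on $(\R^+,dy/y)$ gives strong type. The same holds for $A_R^+$ if $z',b'>0$.

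Two weak type cases remain. If $z>0$, $b=0$ and $\delta>0$, then $W(s,\cdot)$ is bounded in $L^{p'}((0,s),dt/t)$ uniformly in $s$. If $z'=0$ and $b'>0$, then $W'(\cdot,t)$ is bounded in $L^{p'}((t,\infty),ds/s)$ uniformly in $t$. In both cases H\"older's inequality gives the pointwise bound.

We turn to $E_R$. The norm of $\sigma^{-1/2}$ in $L^{p'}([\rho/2,2\rho],dy/y)$ is $O(1)$ for $p>4/3$. For $p\le4/3$ it is $O(R^{2\theta/3-1/6})$, with a logarithm if $p=4/3$. By (A) it is then $O(R^\delta)$, provided that $\delta>0$. If $p=4/3$ and $\delta=0$ we use instead the $L^{4,\infty}$ norm, which is $O(1)$. On the other hand, for $p<2$ we have $W'(R,t)\le R^{-\delta}(t/R)^\epsilon$ with $\epsilon=\min(z',1/2+d\theta)>0$. So in all cases
$$
E_Rf(x)\lesssim1_{\{x\le\rho/2\}}\,x^{-d/p}(x/\rho)^\epsilon\,\|f1_{[\rho/2,2\rho]}\|,
$$
with $\epsilon\ge0$, and $\epsilon>0$ if $z',b'>0$. This gives the pointwise bound. If $\epsilon>0$ and $\|f\|=\|f\|_p$, the $L^p(I_X,d\mu_\b)$ norm of the supremum is $O(\sum_{Y\ge X}(X/Y)^\epsilon\|f1_{I_Y}\|_p)$. Strong type follows.
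\end{proof}

\subsection{Interaction with the turning point}\label{s3}
For $x\in I_X$ put
$$
Uf(x)=\sup_{x/2\le\rho\le2x}|S_R^\delta f_X^-(x)| .
$$
Since $R$ is large, so is $X$.

\begin{proposition}\label{edge}
If {\rm(M)} also holds, then $U$ is of the required type.
\end{proposition}

\begin{proof}
Let $\kappa=\delta+1/3-d\theta$. Then $\kappa\ge0$ by (M), $\kappa>0$ if $p>2$, and $b=\kappa+1/6$.

\emph{Step 1: the points $y<1/X$, and $p=1$.} Use \eqref{split} and $\eta(x)\lesssim X^{1/3}$. For $y<1/X$ we have $X^{1/3}W(\rho x,\rho y)\lesssim X^{-2\kappa}(xy)^z$. So these points contribute at most a constant times
$$
x^{-d/p}\int_0^{2/x}(xy)^zF(y)\frac{dy}y .
$$
If $z>0$, this is of strong type by Young's inequality. If $z=0$, it is $O(x^{-d/p}\|f\|_{p,1})$, which is all that is required.

If $p=1$ and $1/X\le y\le X$, then $X^{1/3}W(\rho x,\rho y)\sim X^{-2\kappa}(Xy)^{(1-d)/2}$. At the two ends of the range this is $X^{-2\kappa}$ and $X^{1/3-2\delta}$, so it is bounded. Thus $Uf(x)\lesssim x^{-d}\|f\|_1$. From now on $p>1$.

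\emph{Step 2: an $L^2$ estimate.} Let $g$ be supported in $I_Y$, where $1/X\le Y\le X/8$. Put
$$
v=X/Y,\qquad w=XY .
$$
For dyadic $\tau$ with $X^{-2/3}\lesssim\tau\lesssim1$ and $x\in I_X$, let
$$
U_{\tau,T}g(x)=\sup\Big\{\Big|\int K_{R,T}(x,y)g(y)\,dy\Big|:\ x/2\le\rho\le2x,\ \tau\le\sigma(x)<2\tau\Big\}.
$$
By \eqref{offT} the kernels here are $O(T^{-N}\tau^{-1/2}X^{-1})$. With respect to Lebesgue measure, therefore,
\begin{equation}\label{U1}
\|U_{\tau,T}\|_{1\to1}\lesssim T^{-N}\tau^{-1/2},\qquad\|U_{\tau,T}\|_{\infty\to\infty}\lesssim T^{-N}\tau^{-1/2}v^{-1}.
\end{equation}
We claim that
\begin{equation}\label{U2}
\|U_{\tau,T}\|_{2\to2}\lesssim T\big(\tau^{-1/2}X^{-1}+\tau^{1/2}v^{-1/2}\big).
\end{equation}
For $T\ge X^{1/2}$ this follows from \eqref{U1}. For $T<X^{1/2}$, which is much smaller than $R^{1/3}$, \eqref{env} gives
$$
U_{\tau,T}g(x)\lesssim T(X\tau)^{-1/2}\max_{k\in J(x)}|\hat g_k|,
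$$
where
$$
J(x)=\{k:\ X^2/8\le\lambda_k\le32X^2,\ |\lambda_k-x^2|\le CX^2\tau^2\}.
$$
The set $J(x)$ consists of $\sim X^2\tau^2$ consecutive integers. So
$$
\max_{J(x)}|\hat g_k|^2\lesssim\sum_{k\in J(x)}\Big(\frac{|\hat g_k|^2}{X^2\tau^2}+|\hat g_{k+1}-\hat g_k|\,(|\hat g_k|+|\hat g_{k+1}|)\Big).
$$
By the second identity in \eqref{rec},
$$
\sqrt{k+1}\,(\hat g_k-\hat g_{k+1})=\int yg(y)h_k^{\a+1}(y)\,dy+O(k^{-1/2}|\hat g_k|).
$$
By Bessel's inequality the $\ell^2$ norm of $\hat g_{k+1}-\hat g_k$ over $k\sim X^2$ is thus $O((Y/X+X^{-2})\|g\|_2)=O(v^{-1}\|g\|_2)$. Each $k$ belongs to $J(x)$ only for $x$ in a set of length $O(X\tau^2)$. Hence
$$
\int_{I_X}\max_{J(x)}|\hat g_k|^2\,dx\lesssim(X^{-1}+X\tau^2v^{-1})\|g\|_2^2,
$$
which proves \eqref{U2}.

\emph{Step 3: summation.} Linearise the supremum and interpolate between \eqref{U1} and \eqref{U2}. As $p\ne2$ and $N$ is arbitrary, we obtain
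\begin{equation}\label{Up}
\|U_{\tau,T}\|_{p\to p}\lesssim T^{-\delta-1}\big(\tau^{-1/2}X^{2|\theta|-1}v^{\theta-|\theta|}+\tau^{1/2-2|\theta|}v^{\theta-1/2}\big).
\end{equation}
Let $c(X,Y)$ be the norm of $U$ from $L^p(I_Y,d\mu_\b)$ to $L^p(I_X,d\mu_\b)$. By \eqref{conj} and \eqref{dec},
$$
c(X,Y)\lesssim X^{-2\delta}v^{(d-1)\theta}\sum_{\tau,T}T^\delta\|U_{\tau,T}\|_{p\to p}.
$$
Outside the exceptional case we have $\sum_\tau\tau^{1/2-2|\theta|}\lesssim X^{2a}$. Here $a=(\frac23|\theta|-\frac16)_+$ if $|\theta|\ne1/4$, and $a=\min(\delta,1/12)$ if $|\theta|=1/4$. Using $X^2=vw$ we find
$$
c(X,Y)\lesssim w^{-(\delta+1/3-|\theta|)}v^{-\kappa}+w^{-(\delta-a)}v^{-(\kappa+1/6-a)}.
$$
By (A), $a\le\delta$ and $\delta+1/3-|\theta|\ge1/6-|\theta|/3$. So all four exponents are nonpositive. If $p<\infty$, then $|\theta|<1/2$ and $a<1/6$, so the first and the last are negative. If $p=\infty$, then $\kappa>0$, so both exponents of $v$ are negative. Therefore
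\begin{equation}\label{schur}
c(X,Y)\lesssim(XY)^{-\epsilon}+(Y/X)^\epsilon,\qquad1/X\le Y\le X/8 .
\end{equation}
The row and column sums of this matrix are bounded, and Schur's test gives strong type.

In the exceptional case, the first term of \eqref{U2} dominates when $\tau\le w^{-1/2}$, and these $\tau$ are summed as before. For $\tau>w^{-1/2}$ only the second term of \eqref{Up} is needed, for every exponent near $p$. Lemma \ref{bour}, applied for each $T$, shows that these terms have total restricted weak type norm $O(v^{d\theta-1/2})=O(v^{-\kappa-1/6})$ with respect to $\mu_\b$. So \eqref{schur} holds for the restricted weak type norms. For $|f|\le1_E$, the $p$th power of the $L^{p,\infty}$ norm of the contribution of these blocks is then at most a constant times
$$
\sum_X\Big(\sum_Yc(X,Y)\,\mu_\b(E\cap I_Y)^{1/p}\Big)^p\lesssim\mu_\b(E). \qedhere
$$
\end{proof}

\subsection{Conclusion}
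We now assemble the proof of Theorem \ref{suf}. On $I_X^*$ all powers of $x$ are comparable to constants, and the intervals $I_X^*$ have bounded overlap. So Proposition \ref{mid} bounds the part $\sup_R|S_R^\delta f_X^0|$. By \eqref{split} and Lemma \ref{hardy} we control $\sup_R|S_R^\delta f_X^+|$, and also the supremum of $|S_R^\delta f_X^-(x)|$ over $\rho\notin[x/2,2x]$. If (M) holds, Proposition \ref{edge} controls the remaining supremum. This proves all the bounds for $S_*^\delta$, and with them the bounds for the means when $p\ge2$.

For the means with $p<2$ we do not have (M), but $R$ is fixed. By \eqref{split} and Lemma \ref{hardy},
$$
|S_R^\delta f_X^-(x)|\lesssim\sigma(x)^{-1/2}x^{-d/p}\|f\|,\qquad\rho/2\le x\le2\rho .
$$
Since $p<4$, the function $\sigma^{-1/2}$ is bounded in $L^p([\rho/2,2\rho],dx/x)$ uniformly in $R$. This completes the proof of Theorem \ref{suf}, and hence of Theorems \ref{T1}, \ref{T2} and \ref{T3}. \qed

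\begin{remark}
Theorems \ref{T1} and \ref{T2} hold verbatim for the Ces\`aro means
$$
\sigma_N^\delta=\sum_{k\le N}\frac{A_{N-k}^\delta}{A_N^\delta}P_k,\qquad A_n^\delta=\binom{n+\delta}n,
$$
which are the operators considered in \cite{MW1}. Indeed, with $R=\lambda_N$, their multiplier is a bounded multiple of $R^{-\delta}\phi(R-\lambda_k)$, where $\phi(t)=\Gamma(t/4+\delta+1)/\Gamma(t/4+1)$ satisfies $|\phi^{(l)}(t)|\lesssim(1+t)^{\delta-l}$. So \eqref{dec} holds, and Section 5 applies unchanged. In Section 3 we have $\sigma_0^\delta=P_0$, the scaling limits are the same, and \eqref{proj} follows from $P_k=\sum_{j\le k}A_{k-j}^{-\delta-2}A_j^\delta\sigma_j^\delta$.
\end{remark}

\end{document}
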